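\documentclass[twocolumn,nofootinbib,aps]{revtex4}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\pa{\partial}
\def\na{\nabla}
\def\vp{\varphi}

\begin{document}

\title{Conformally-coupled dark spinor without Ansatz: all hyperbolic FRW solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all flat FRW solutions of the conformally-coupled dark spinor whose scale factor is a positive power of a hyperbolic sine or cosine. The curvature coupling $\beta$ and the renormalizable potential are arbitrary, and the time dependence of the field is left free. We prove that the solutions form exactly eight classes. One is the family of Lee, Lee and Oh, and the list disproves their conjecture that a field proportional to a power of the scale factor is the only realistic possibility. A non-negative potential allows only $\beta=1/4$, $-1/12$ and $1/6$, and it gives the $\Lambda$CDM expansion only for the free field with $\beta=1/4$. In that model the spinor is exactly dust plus vacuum energy for any mass, any initial data and any additional matter.
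\end{abstract}

\maketitle

\section{Introduction}

Spinor fields have been tried in many cosmological roles. A homogeneous massive Dirac field behaves as dust, and non-linear self interactions give other equations of state \cite{Saha,APG}. The ELKO or dark spinors \cite{ELKO} have mass dimension one, so that a quartic self interaction is renormalizable. Their energy-momentum tensor, including the variation of the spin connection, was obtained in Ref.~\cite{BBMS}, where a conformal coupling to gravity was also considered.

Lee, Lee and Oh \cite{LLO} studied this coupling in the flat Friedmann-Robertson-Walker (FRW) universe. They assumed that the amplitude of the spinor is a power of the scale factor, $\vp\propto a^n$, and found solutions in which $a$ is a power of a hyperbolic sine or cosine of time. The mass and the quartic coupling have to be tuned. The family also misses the matter-dominated law $a\propto t^{2/3}$, because at $n=-3/2$ it degenerates to de Sitter space. They conjectured in a footnote that no other form of $\vp(t)$ gives such solutions in a realistic model with a renormalizable potential, and they asked what happens when their assumptions are relaxed.

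Later work took other directions. Exact solutions were obtained for the spinor on prescribed backgrounds \cite{HP,LRYZ} and for a model with torsion \cite{KLLO}. In Einstein-Cartan gravity a dust-like era was found numerically, as an average over oscillations of the field \cite{PG}. For an ordinary conformally coupled scalar with a quartic potential the integrable cases have been studied in detail \cite{MPSS,BGPS}, but those results do not cover the spin connection term of the dark spinor. To our knowledge the conjecture of Ref.~\cite{LLO} has remained open.

In this paper we remove the assumption on $\vp(t)$ and find \emph{all} solutions with a scale factor of this type. They are listed in Table~\ref{tab}. The main step is to show that $\vp$ must be an algebraic function of $a^{-q}$, where $2/q$ is the exponent of the hyperbolic function. Such a function is strongly restricted by its expansions at a few singular points. The local analysis is of the kind used in the Painlev\'e test \cite{ARS} and in the search for invariant algebraic curves by Puiseux series \cite{Demina}.

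We give the field equations in Sec.~II. In Sec.~III we prove the classification, and then include ordinary matter and non-renormalizable potentials. The consequences are discussed in Sec.~IV.

\section{Conformal coupling of dark spinor to gravity}

We use the action of Ref.~\cite{LLO} in units with $8\pi G=1$,
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[&\tfrac12(1-\beta\bar\psi\psi)R
-\tfrac12\na^\mu\bar\psi\na_\mu\psi\nonumber\\
&-V(\bar\psi\psi)\Big]+S_m .
\end{align}
In the flat FRW spacetime we put $\psi=\vp(t)\xi$, where $\vp$ is real and $\xi$ is a constant spinor with $\bar\xi\xi=1$. With $H=\dot a/a$, the Friedmann equation and the field equation are \cite{BBMS,LLO}
\begin{align}
&3(1-\beta\vp^2)H^2=\tfrac12\dot\vp^2+V+\tfrac38H^2\vp^2\nonumber\\
&\hspace{28mm}+6\beta H\vp\dot\vp+\rho_m, \label{fr0}\\
&\ddot\vp+3H\dot\vp+\big[6\beta(\dot H+2H^2)-\tfrac34H^2\big]\vp+V_{,\vp}=0. \label{kg}
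\end{align}
For conserved matter the remaining Einstein equation follows from the Bianchi identity where $H\ne0$, and by continuity at isolated zeros of $H$. The renormalizable potential is
\beq
V=\Lambda+\frac{m^2}{2}\vp^2+\frac{\lambda}{4}\vp^4, \label{ren}
\eeq
and we allow any signs of $\Lambda$, $m^2$ and $\lambda$.

It is useful to define
\begin{align}
\alpha&=6\beta, & \sigma&=\tfrac18(2\alpha-3)(2\alpha+1),\nonumber\\
u&=\dot\vp+\alpha H\vp, & D&=3+\sigma\vp^2 .
\end{align}
Eqs.~(\ref{fr0}) and (\ref{kg}) then become
\begin{align}
DH^2&=\tfrac12u^2+V+\rho_m, \label{fr}\\
\dot u&=(\alpha-3)Hu-2\sigma H^2\vp-V_{,\vp}. \label{ueq}
\end{align}
The constant $\sigma$ vanishes for $\beta=1/4$ and $\beta=-1/12$.

\section{Dark spinor in the FRW cosmology}

Until Sec.~III\,D we take $\rho_m=0$. We call a real solution \emph{hyperbolic} if, on some time interval,
\beq
a\propto\sinh^{2/q}\tau\quad\text{or}\quad a\propto\cosh^{2/q}\tau,\qquad
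\tau=\frac{qh}{2}t, \label{hyp}
\eeq
with constants $q>0$ and $h>0$. Equivalently,
\beq
H^2=h^2+Ka^{-q},\qquad K\neq0 .
\eeq
This is the expansion produced by a cosmological constant and a fluid with $w=q/3-1$, and $\Lambda$CDM is the sinh case with $q=3$. We do not assume $h^2=\Lambda/3$. Rescaling the time, we set $h=1$, so that $\Lambda$, $m^2$ and $\lambda$ are measured in units of $h^2$.

Our main result is the following.

\emph{Every hyperbolic solution of Eqs.~(\ref{fr0})--(\ref{ren}) appears in Table~\ref{tab}, up to time translation and reversal. Conversely, every entry of the table is a solution.}

\begin{table*}
\caption{All hyperbolic solutions, with $8\pi G=h=1$ and $\tau=qt/2$. In classes 1 and 2, $\nu=(3-q)(q+1)/(2q)$. In class 3, $\lambda$ is arbitrary. In class 4, $m^2$ is arbitrary and ${\cal E}=(\dot\chi^2+m^2\chi^2)/2$ is a nonzero constant. In class 5, $u_0\ne0$. In class 7 the sinh solution ($t>0$) takes the upper sign. Class 1 is the family of Ref.~\cite{LLO}. Classes 3 and 4 overlap at $q=3$, $\lambda=0$.}
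\label{tab}
\renewcommand{\arraystretch}{1.8}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Class & $q$ & $\beta$ & $a^{q/2}\propto$ & $\vp^2$ & $V$\\ \hline
1 & $q\ne3$ & $\frac16+\frac1{4q}$ & sinh ($q>3$), cosh ($q<3$) & $\frac6\nu(1-H^2)$ & $3\big(1-\frac\nu6\vp^2\big)\big(1-\frac{(2-q)\nu}{12}\vp^2\big)$\\
2 & $q<\frac34$ & $\frac16+\frac1{4q}$ & sinh, cosh & $\frac{24}{3-4q}H^2$ & $-\frac{3q^2}{3-4q}+\frac{2q^2-8q-3}{8}\vp^2+\frac{(q-2)(3-4q)\nu}{96}\vp^4$\\
3 & $q<4$ or $q>6$ & $\frac1{4(4-q)}$ & sinh, cosh & $y_*=\frac{8(4-q)}{6-q}$ & $-\frac{3q}{8(4-q)}(\vp^2-y_*)+\frac\lambda4(\vp^2-y_*)^2$\\
4 & $3$ & $\frac14$ & sinh (${\cal E}>0$), cosh (${\cal E}<0$) & $\chi^2/a^{3}$, \ $\ddot\chi=-m^2\chi$ & $3+\frac12m^2\vp^2$\\
5 & $7$ & $-\frac1{12}$ & sinh & $a\big(\chi_0+u_0\int a^{-4}dt\big)^2$ & $3$\\
6 & $\frac52$ & $\frac16$ & sinh & $\frac{24}{7}\cosh^{-2}\tau$ & $3+\frac{15}{32}\vp^2+\frac{175}{768}\vp^4$\\
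7 & $3$ & $\frac7{16}$ & sinh, cosh & $\frac83(1\pm H)$ & $3-\frac98\vp^2-\frac{27}{256}\vp^4$\\
8 & $1$ & $\frac1{12}$ & sinh & $\frac{24}{5}\cosh^2\tau$ & $\frac35-\vp^2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Consistency condition for renormalizable potential}

We introduce
\beq
x=H^2,\quad s=x-1,\quad y=\vp^2,\quad
\pa=\frac{d}{d\ln a}=-qs\frac{d}{ds},
\eeq
and note that $\dot H=-qs/2$. The function $\vp(t)$ is analytic, because it solves the analytic equation (\ref{kg}). It does not vanish identically, because $H$ is not constant. It is therefore enough to work on a subinterval where $H\vp\ne0$. There Eqs.~(\ref{fr}) and (\ref{kg}) read
\begin{align}
x\big[3+\sigma\vp^2-\tfrac12(\pa\vp+\alpha\vp)^2\big]&=V, \label{F}\\
sL_1(\pa)\vp+L_0(\pa)\vp+\lambda\vp^3&=0, \label{K}
\end{align}
with
\begin{align}
L_0(n)&=(n+\tfrac32)^2+2\alpha-3+m^2, \label{L0}\\
L_1(n)&=n^2+(3-\tfrac q2)n+(2-\tfrac q2)\alpha-\tfrac34 .
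\end{align}
Writing $\nu=n+\alpha$, we have the identities
\begin{align}
\nu^2-2\sigma&=n^2+2\alpha n+\alpha+\tfrac34, \label{id1}\\
L_1(n)&=(2n+3-\tfrac q2)\nu-(\nu^2-2\sigma). \label{id2}
\end{align}

Differentiating Eq.~(\ref{fr}), using Eq.~(\ref{ueq}) and dividing by $H$ gives
\beq
2D\dot H=(\alpha-3)u^2-4\sigma H\vp u+2\alpha\sigma xy-\alpha\vp V_{,\vp}.
\eeq
We insert $\dot H=-qs/2$ and $u^2=2(Dx-V)$ and obtain
\beq
4\sigma H\vp u=Px-Q, \label{rel}
\eeq
where
\begin{align}
P&=3(q+2\alpha-6)+\sigma(q+4\alpha-6)y, \label{P}\\
Q&=qD+2(\alpha-3)V+\alpha\vp V_{,\vp}. \label{Qgen}
\end{align}
For the potential (\ref{ren}),
\begin{align}
Q={}&3q+2(\alpha-3)\Lambda+\big[\sigma q+(2\alpha-3)m^2\big]y\nonumber\\
&+\tfrac32(\alpha-1)\lambda y^2. \label{Q}
\end{align}
Squaring Eq.~(\ref{rel}) gives the consistency condition
\beq
E(x,y)\equiv(Px-Q)^2-32\sigma^2xy\,(Dx-V)=0. \label{E}
\eeq

If $\sigma\ne0$, the polynomial $E$ is not identically zero. Indeed, $xy(Dx-V)$ contains the factor $y$ exactly once and so is not a square. Hence, unless $\sigma=0$ and $P\equiv Q\equiv0$, the field is an \emph{algebraic function of $x$}.

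We continue it to complex $x$. Every branch still satisfies Eqs.~(\ref{F}), (\ref{K}) and (\ref{E}). We use the standard facts \cite{Walker} that an algebraic function of degree $d$ has $d$ distinct convergent Puiseux expansions (series in fractional powers) at each point, that it is rational if $d=1$, and that it is constant if it has no pole on the Riemann sphere.

\subsection{Singular points of the field}

In this subsection $\vp$ is assumed to be algebraic in $x$.

\subsubsection{Finite $x$}

Where $s\neq0$ we have $\dot H\ne0$. Thus $H$ is a local coordinate in the complex $t$ plane, and Eq.~(\ref{kg}) has holomorphic coefficients. A bounded branch of $\vp$ is then holomorphic in $H$. Otherwise its lowest non-integer power $(t-t_0)^j$ would produce a term $j(j-1)(t-t_0)^{j-2}$ in Eq.~(\ref{kg}) which nothing can cancel.

For $x\ne0,1$ it follows that a bounded branch of $y=\vp^2$ is holomorphic in $x$ and has only multiple zeros. This gives the first two of the following rules.

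(i) If $y$ is a rational function of $x$, its simple zeros at finite $x$ lie at $x=0$ or $x=1$.

(ii) If $x=G(y)$ with a polynomial $G$, then $G(0)$ and all critical values of $G$ belong to $\{0,1\}$.

(iii) If $\lambda\ne0$, a relation $x=g_0+g_2y^2$ is impossible.

To prove (iii), note that $g_0$ is $0$ or $1$ by (ii). If $g_0=0$, then $\vp\propto\sqrt H$ is not holomorphic in $H$. If $g_0=1$, then $\vp\propto s^{1/4}$, and the term $\lambda\vp^3$ in Eq.~(\ref{K}) cannot be cancelled.

For $\sigma\ne0$ we also locate the poles of $y$ at finite $x$.

(iv) If $\lambda\ne0$ and $\alpha\ne1$, there are no poles. The reason is that the leading coefficient of $E$ as a polynomial in $y$ is the constant $\frac94(\alpha-1)^2\lambda^2$.

(v) If $\lambda\neq0$ and $\alpha=1$, the leading term of $E$ is $8\sigma^2\lambda xy^3$. Hence $xy$ has no poles.

(vi) If $\lambda=0$, a pole can occur only at $s=0$. There $y\propto s^{-1/q}$ to leading order, and $m^2=-(2\alpha+1)$.

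In (vi) the field equation is linear, which excludes poles at $s\ne0$. For a pole $\vp\propto a^n$ at $s=0$, Eqs.~(\ref{F}) and (\ref{K}) give $m^2=2\sigma-\nu^2$ and $L_0(n)=0$. Eliminating $m^2$ with Eq.~(\ref{id1}) leaves $(2\alpha-3)(2n-1)=0$. Since $\sigma\ne0$, we get $n=1/2$.

\subsubsection{Infinite $x$}

As $x\to\infty$, each branch has a leading term $y\propto x^k$ with rational $k$. Equivalently $\vp\propto a^n$ with $n=-qk/2$. The case $k<0$ is impossible, since the left side of Eq.~(\ref{F}) would diverge while $V$ stays finite.

For $k>0$, the leading terms of Eqs.~(\ref{F}) and (\ref{K}) show that $\ell=\lim\lambda y/x$ is finite and that
\beq
\ell=-2(\nu^2-2\sigma)=-L_1(n). \label{ell}
\eeq
For $k=0$ they give $(4\alpha+3)y\to24$ and $L_1(0)=0$. There are therefore three types of branch.

\emph{Type A} ($k>0$, $\ell\ne0$). Here $\lambda\ne0$, $k=1$ and $n=-q/2$. Eqs.~(\ref{id2}) and (\ref{ell}) give $\nu^2-2\sigma=(n+1)\nu$, and Eq.~(\ref{id1}) then gives
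\beq
\alpha=1+\frac3{2q},\qquad \ell=-2(n+1)\nu. \label{A}
\eeq

\emph{Type B} ($k>0$, $\ell=0$). Here $\nu^2=2\sigma$, and $k<1$ if $\lambda\ne0$. If $\sigma\neq0$, Eqs.~(\ref{id2}) and (\ref{id1}) give $q\ne4$ and
\beq
n=\frac{q-6}4,\quad k=\frac{6-q}{2q},\quad
\alpha=\frac{q^2-12q+48}{8(4-q)}. \label{B}
\eeq

\emph{Type C} ($k=0$). Here $\ell=0$ and
\beq
\alpha=\frac3{2(4-q)},\qquad y\to y_*=\frac{8(4-q)}{6-q}. \label{C}
\eeq

(vii) For $\sigma\neq0$, all branches of a given solution have the same type.

To see this, consider each pair. Types A and C together require $(q-3)(q+2)=0$, so that $q=3$, $\alpha=3/2$ and $\sigma=0$. Types A and B together require $(q-2)(q^2-2q+24)=0$. Then $q=2$ and the type B branch has $k=1$, contrary to $\lambda\ne0$. Finally, if type C occurs, the roots of $L_1$ are $0$ and $(q-6)/2$. Neither can equal the nonzero root $(q-6)/4$ needed for type B.

(viii) For $\sigma\ne0$, a branch of $y$ at infinity is determined by its leading term, provided that $q\le6$ in type C.

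Suppose that two distinct branches have the same leading term. We choose the signs of $\vp$ so that their leading terms also agree. Their difference then starts with $a^{n+r}$, where $r>0$. Dividing Eq.~(\ref{F}) by $x$ and subtracting the equations for the two branches gives, at leading order,
\beq
\nu(\nu+r)=2\sigma-\ell. \label{res}
\eeq
For type B this gives $r=0$. For type C, where $\nu=\alpha$, it gives $r=(q-6)/2\le0$. Both are contradictions.

For type A, Eq.~(\ref{res}) gives $r=n+1$. The same subtraction in Eq.~(\ref{K}) gives
\beq
0=L_1(n+r)+3\ell=4r(r-\nu).
\eeq
Hence $\nu=n+1$, that is $\alpha=1$, which contradicts Eq.~(\ref{A}). This proves (viii).

\subsection{Cosmological solutions}

\subsubsection{Constant field}

Let $\vp\ne0$ be constant. Eqs.~(\ref{F}) and (\ref{K}) hold for all $s$ if and only if Eq.~(\ref{C}) holds with $y=y_*$ and
\beq
V\big|_{y_*}=0,\qquad m^2+\lambda y_*=\frac34-2\alpha=-\frac{3q}{4(4-q)} .
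\eeq
The field is real for $q<4$ or $q>6$. This is class 3. In the remaining cases $y$ is not constant.

\subsubsection{$\sigma=0$ case}

Eq.~(\ref{rel}) reduces to $Px=Q$. For $\alpha=3/2$ it reads
\beq
(q-3)x=q-\Lambda+\tfrac14\lambda y^2 .
\eeq
If $q\ne3$, then $\lambda\ne0$, which contradicts (iii). Thus $q=3$, $\lambda=0$ and $\Lambda=3$. For $\chi=a^{3/2}\vp$ we have $\dot\chi=a^{3/2}u$, and Eqs.~(\ref{ueq}) and (\ref{fr}) become
\beq
\ddot\chi+m^2\chi=0,\qquad 3H^2=\Lambda+\frac{\cal E}{a^3}, \label{dust}
\eeq
where ${\cal E}=(\dot\chi^2+m^2\chi^2)/2$ is constant. Every solution with ${\cal E}\ne0$ is hyperbolic. This is class 4.

For $\alpha=-1/2$ the relation is
\beq
3(q-7)x=3q-7\Lambda-4m^2y-\tfrac94\lambda y^2 .
\eeq
If $q\ne7$, then $y\to\infty$ as $x\to\infty$, so the branch has type A or B. Type A needs $\alpha>1$. Type B needs $\nu=0$, so that $n=1/2$, whereas $k>0$ means $n<0$. Thus $q=7$, $m^2=\lambda=0$ and $\Lambda=3$. Eqs.~(\ref{ueq}) and (\ref{fr}) give
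\beq
u=u_0a^{-7/2},\qquad 3H^2=\Lambda+\frac{u_0^2}{2a^7}.
\eeq
Integrating $\dot\vp-H\vp/2=u$ yields class 5.

From now on $\sigma\ne0$. By (vii) it suffices to treat the three types separately.

\subsubsection{Type A case}

All branches start with $y=(\ell/\lambda)x$, so $y$ is rational by (viii). It has no finite pole by (iv), and is therefore linear in $x$. By (i), $y=cs$ or $y=cx$. Here $n=-q/2$, and Eq.~(\ref{A}) gives $\nu=(3-q)(q+1)/(2q)$. We have $q\ne3$ because $\sigma\ne0$.

For $y=cs$, Eq.~(\ref{F}) gives
\beq
V=\Big(1+\frac yc\Big)\Big[3-\frac{(n+1)\nu}2y\Big].
\eeq
Eq.~(\ref{K}) reduces to $L_0(n)=\nu+6/c=0$. This is class 1, the solution of Ref.~\cite{LLO}. The sign of $c$ decides between sinh and cosh.

For $y=cx$, Eq.~(\ref{F}) gives
\beq
V=3x+\sigma cx^2-\frac c2\Big(\nu x+\frac q2\Big)^2 ,
\eeq
so that $\Lambda=-cq^2/8$, $m^2=6/c-q\nu$ and $\lambda c=\ell$. Since $\ddot H=-qH\dot H$, Eq.~(\ref{kg}) becomes
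\beq
(3-q+\alpha)\dot H+(2\alpha-\tfrac34+\lambda c)x+m^2=0 .
\eeq
The coefficient of $x$ vanishes by Eq.~(\ref{ell}). The constant term gives $m^2=-q(3-q+\alpha)/2$, and hence $c=24/(3-4q)$. The field is real for $q<3/4$. This is class 2.

\subsubsection{Type B case}

On a branch at infinity write $u/(H\vp)=\nu+\epsilon$, where $\epsilon\to0$. By Eq.~(\ref{B}), $P=6(\nu+n)+4\sigma\nu y$. Since $2\sigma=\nu^2$, Eqs.~(\ref{F}) and (\ref{rel}) take the form
\beq
2\nu\epsilon+\epsilon^2=\frac{6x-2V}{xy},\qquad
2\nu^2\epsilon=\frac{6(\nu+n)x-Q}{xy}. \label{eps}
\eeq
Eliminating the term linear in $\epsilon$, we find
\beq
Q-2\nu V=6nx+\nu xy\epsilon^2 . \label{key}
\eeq

\emph{The case $\lambda\ne0$.} Here $y=o(x)$ and $\epsilon=O(1/y)+O(y/x)$. The last term of Eq.~(\ref{key}) is therefore $o(x)+o(y^2)$. The coefficient of $y^2$ on the left is
\beq
\frac\lambda2(2\alpha-3-n)=\frac{\lambda\,(q^2-5q+12)}{4(4-q)},
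\eeq
which does not vanish for real $q$. Hence $k=1/2$. It follows that $q=3$, $\alpha=21/8$ and $y^2\sim-3x/\lambda$.

By (viii) there are exactly two branches, and by (iv) they have no finite poles. Their sum is thus a constant and their product is linear in $x$. So $x=G(y)$, where $G$ is a real quadratic polynomial with leading coefficient $-\lambda/3$. Its critical point $y_c$ is nonzero by (iii). By (ii), $G(0)$ and $G(y_c)$ are $0$ and $1$ in some order.

Suppose first that $x=1-(1-y/y_c)^2$. A real solution needs $y_c>0$. Using $\pa y=-\frac32(y-y_c)$ in Eq.~(\ref{F}) and letting $y\to0$, we get $\Lambda=-9y_c/16<0$. But $E(0,0)=0$ requires $Q(0)=9-3\Lambda/4=0$. This is a contradiction.

Thus $x=(1-y/y_c)^2$ and $\lambda=-3/y_c^2$. Up to time reversal, $H=1-y/y_c$, which gives $\dot\vp=-\frac34(1+H)\vp$. Eq.~(\ref{fr}) becomes
\beq
V=3H^2+\tfrac9{32}(5H-1)y .
\eeq
The coefficient of $y^2$ gives
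\beq
-\frac{3}{4y_c^2}=\frac3{y_c^2}-\frac{45}{32y_c},
\eeq
so that $y_c=8/3$, $m^2=-9/4$ and $\lambda=-27/64$. With these values Eq.~(\ref{kg}) holds identically in $H$. This is class 7.

\emph{The case $\lambda=0$.} Now $\epsilon=O(1/y)+O(1/x)$, and the last term of Eq.~(\ref{key}) is $o(x)+o(y)$. The left side is $by+{\rm const}$, with
\beq
b=\sigma q-(3+n-\alpha)m^2 .
\eeq

If $b\ne0$, all branches start with $y=6nx/b$. Then $k=1$, $q=2$ and $\alpha=7/4$, and $y$ is rational by (viii). By (vi) a finite pole would have order $1/2$, which is impossible for a rational function. So $y$ is linear in $x$. Eq.~(\ref{A}) holds with $\ell=0$, and the substitutions of the type A case apply unchanged. They give the member $q=2$ of class 1.

If $b=0$, Eq.~(\ref{key}) shows that $y\epsilon^2\to-6n/\nu\neq0$. Since $Q$ is linear in $y$, the second equation in (\ref{eps}) allows this only for $k=2$. Then $q=6/5$, $n=-6/5$ and $\alpha=219/140>3/2$. Both $\sigma$ and $3+n-\alpha=33/140$ are positive, so $b=0$ implies $m^2>0$.

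On the other hand, at $s=0$ the field has a leading term $a^{n_0}$ with real $n_0$, and Eq.~(\ref{K}) requires $L_0(n_0)=0$. By Eq.~(\ref{L0}) this implies $m^2<0$. Hence $b=0$ gives no solution.

\subsubsection{Type C case}

All branches are bounded at infinity, so $y$ must have a pole at finite $x$. By (iv), either $\alpha=1$ and $\lambda\ne0$, or $\lambda=0$.

\emph{The case $\alpha=1$, $\lambda\neq0$.} Eq.~(\ref{C}) gives $q=5/2$ and $y_*=24/7$. By (viii) $y$ is rational, and by (v) it has the form $y_*+c/x$. Its simple zero must lie at $x=1$, so $y=y_*s/x$. This is positive only for the sinh solution, where
\beq
\vp=\sqrt{\tfrac{24}7}\,\frac1{\cosh\tau},\quad
\dot\vp=-\frac{5\vp}{4H},\quad \frac1{H^2}=1-\frac{7\vp^2}{24}.
\eeq
Eq.~(\ref{fr}) gives the potential of class 6. In Eq.~(\ref{kg}) the square bracket equals $5/4$ and $\ddot\vp=\frac{25}{16}(1-\frac7{12}\vp^2)\vp$. That equation therefore requires $V_{,\vp}=\frac{15}{16}\vp+\frac{175}{192}\vp^3$, which agrees with this potential.

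\emph{The case $\lambda=0$.} By (vi), $y\propto s^{-1/q}$ on some branch at $s=0$, and $m^2=-(2\alpha+1)$. The polynomial $E$ is now at most quadratic in $y$, so $2/q$ is an integer and $q\le2$. By (viii) $y$ is rational, and hence it is a polynomial in $1/s$ of degree $1/q$. Since $E$ is also at most quadratic in $x$, this degree is $1$ or $2$.

For $q=1$ we have $\alpha=1/2$, and (i) gives $y=y_*x/s$ with $y_*=24/5$. This is positive only for the sinh solution, where $\vp\propto\cosh\tau$. In Eq.~(\ref{kg}) we have $\ddot\vp=\vp/4$ and $3H\dot\vp=3\vp/2$, and the square bracket equals $1/4$. The equation thus holds with $m^2=-2$. Eq.~(\ref{fr}) gives $V=3/5-\vp^2$. This is class 8.

For $q=1/2$ we have $\alpha=3/7$. The two zeros of $y$ lie at finite $s\ne0$, and by (i) they cannot be distinct. Hence $\vp=\vp_*+c/s$ with $\vp_*^2=y_*$ and $c\ne0$. The constant term of Eq.~(\ref{K}) gives
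\beq
\tfrac{13}8c-\tfrac74\vp_*=0,
\eeq
while the $1/s$ term of Eq.~(\ref{F}) gives
\beq
\tfrac32\vp_*c+c^2=2\vp_*c .
\eeq
These require $c=14\vp_*/13$ and $c=\vp_*/2$, so there is no solution.

This exhausts all cases and completes the proof.

\subsection{Ordinary matter and general potentials}

The table also covers an ordinary fluid with $w=q/3-1$ which supplies a fraction $f<1$ of the term $Ka^{-q}$. In that case $\rho_m=3fs$. The substitution
\beq
\vp=\sqrt{1-f}\,\tilde\vp,\qquad V=3f+(1-f)\tilde V
\eeq
turns Eqs.~(\ref{fr}) and (\ref{ueq}) into the equations without matter, and $\tilde V$ is again of the form (\ref{ren}). For $q=3$ we thus obtain all $\Lambda$CDM solutions with baryons and a positive spinor share of the dust.

Next we drop renormalizability. Let $V$ be any smooth potential, and let $\rho_m=0$. Suppose that an \emph{open set} of initial data gives hyperbolic solutions with the same $q$ and with $h=1$. Eq.~(\ref{E}) still holds, with $Q$ given by Eq.~(\ref{Qgen}). Near a point of this set with $H\vp u\ne0$, the variables $(x,y)$ are coordinates on the constraint surface. So $E$ vanishes identically in $x$ for $y$ in an interval.

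The terms of order $x^0$ and $x^1$ give $Q=0$ and $\sigma^2V=0$. If $\sigma\ne0$, then $V=0$ and $Q=qD=0$ on an interval, which is impossible. Thus $\sigma=0$ and $P=Q=0$. On the range of $\vp$ concerned, the only solutions are
\begin{align}
&\beta=\tfrac14, && q=3, && V=\Lambda+v\vp^2, \label{gen1}\\
&\beta=-\tfrac1{12}, && q=7, && V=\Lambda+v\vp^{-14}, \label{gen2}
\end{align}
where $\Lambda=3$ and $v$ is a constant.

Conversely, in these two models Eq.~(\ref{ueq}) gives
\beq
\frac{d}{dt}\Big(\frac{u^2}2+V-\Lambda\Big)=-qH\Big(\frac{u^2}2+V-\Lambda\Big)
\eeq
for any $\Lambda$ and any $H(t)$. The spinor is then a separately conserved fluid plus vacuum energy, whatever other matter is present. For the model (\ref{gen1}) with $v=m^2/2>0$, the general solution is
\begin{align}
\vp&=a^{-3/2}\Big(\chi_0\cos mt+\frac{\chi_1}{m}\sin mt\Big), \label{gs1}\\
3H^2&=\Lambda+\frac{\chi_1^2+m^2\chi_0^2}{2a^3}+\rho_m . \label{gs2}
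\end{align}

The value $\beta=1/4$ has a geometric meaning. By the Lichnerowicz formula $(\gamma^\mu\na_\mu)^2=-\na^\mu\na_\mu+R/4$ \cite{Lich}, it makes the wave operator the square of the Dirac operator. A Lagrangian with this kinetic term was already written down in Ref.~\cite{BBMS}, together with a projection operator. The dust law (\ref{gs2}) is the second-order counterpart of the known law for a Dirac field \cite{APG}. The classification adds that no other coupling or potential has this property.

\section{Summary and Discussions}

We have classified the hyperbolic FRW solutions of the conformally-coupled dark spinor without assuming a form for the field. There are three families with a continuous exponent $q$, two models in which the general solution is hyperbolic, and three isolated cases. Minimal coupling, $\beta=0$, does not occur in the table. The curvature coupling is therefore necessary for any solution of this type.

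The conjecture of Ref.~\cite{LLO} is false. A counterexample with $\Lambda=3h^2>0$ is class 6. Restoring $h$, it reads
\begin{align}
V&=\Lambda\Big(1+\frac5{32}\vp^2+\frac{175}{2304}\vp^4\Big),\qquad\beta=\frac16,\nonumber\\
a&\propto\sinh^{4/5}\frac{5ht}4,\qquad
\vp=\frac{\sqrt{24/7}}{\cosh(5ht/4)} .
\end{align}
The potential is positive and convex. The field is bounded and dilutes, and $1-\beta\vp^2\geq3/7$ at all times. It is not a power of $a$.

More generally, if $V\ge0$ for all $\vp$, only classes 4 (with $m^2\ge0$), 5 and 6 survive. In classes 1 and 3 the potential has a simple zero at a positive value of $\vp^2$. In class 2 it is negative at the origin, and in classes 7 and 8 it is unbounded below. In particular, none of the potentials of Ref.~\cite{LLO} is non-negative.

The table also shows when the dark spinor gives exactly the $\Lambda$CDM sequence of matter- and dark energy-dominated eras. The sinh solutions with $q=3$ lie in classes 3, 4 and 7. In class 3 the field is constant, and in class 7 it tends to $\vp^2=16/3$. If we require either that the field dilutes or that $V\geq0$, we are left with $\beta=1/4$ and $\lambda=0$.

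In that model neither the mass nor the initial data are tuned. Eq.~(\ref{gs2}) involves no average over oscillations. It holds also for $m\lesssim H$ and in the presence of baryons and radiation. The coefficient $1-\beta\vp^2$ of the curvature is positive whenever the spinor dust density ${\cal E}/a^3$ is below $2m^2$, and Eqs.~(\ref{gs1}) and (\ref{gs2}) remain regular where this coefficient vanishes.

Our results concern the homogeneous equations (\ref{fr0}) and (\ref{kg}), with $q>0$ and $h>0$. As in Ref.~\cite{LLO}, the projection operator which Ref.~\cite{BBMS} uses to remove negative-energy modes is not included. We make no claim about inhomogeneous perturbations. Their behavior in the $\beta=1/4$ model will decide whether the dark spinor can also reproduce the clustering of cold dark matter.

\end{document}
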